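# Minimax noise reduction by forecasting from the cleaned time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan proposed to denoise the output of an unknown dynamical system by averaging each observation with a nearest-neighbor forecast of it. That method has no error bound, and the consistency theorems known for neighbor averaging require small bounded noise. We modify the method so that neighbors are sought in the cleaned series while that series is being produced. The new algorithm needs one table lookup per sample. For every bounded orbit of every unknown $L$-Lipschitz map, $L>1$, and all martingale-difference noise of variance $\sigma^2$, its mean squared error is at most $\sigma^2(1-L^{-2})$ plus a term polynomially small in the record length $n$. We prove that no causal method has a smaller constant, that offline methods gain at most an absolute factor, and that the required record length, of order $\sigma^{-d}$ in dimension $d$, is necessary. With dynamical noise, the optimal constant is the error of the Kalman filter for the known linear map $x\mapsto Lx$. A variant without tuning forecasts with the optimal constant. For unknown piecewise expanding interval maps, a bidirectional variant has error of order $\sigma^3+(\sigma^2/n)^{2/3}\log n$, which is optimal among all methods up to the logarithm.

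---

When the equations behind a time series are unknown, the noise must be removed using recurrences in the series itself. Schreiber [2] averages over neighbors in a reconstructed state space. Tan [1] instead forecasts each point from the neighbors of the preceding state, and averages the forecast with the observation. He repeats this forward and backward in time and chooses the number of repetitions by cross-validation. The evidence for both methods is numerical.

The available theory leaves their setting largely open. Lalley [3] and Lalley and Nobel [4] prove that neighbor averaging is consistent for expansive maps if the noise is bounded by a fraction of the separation threshold. They also show that, for many chaotic systems, no method is consistent in Gaussian noise. The universal denoiser of Sivaramakrishnan and Weissman [5] is asymptotically optimal for stationary signals, but it needs the noise law and does not identify the size of the error. Other guarantees concern forecasts from a fixed window of noisy data [6], limits of dense sampling [7], or nonexpansive dynamics [8].

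We determine how much noise can be removed from an unknown Lipschitz system, and show that one change to Tan's forward algorithm attains the limit. The upper bounds hold for finite records, without ergodicity, hyperbolicity or a known noise law. To our knowledge, they give the first exact minimax constant for model-free noise reduction of chaotic series.

## 1 The smallest attainable error

Let $\mathcal X=[0,1]^d$. We observe $Y_1,\dots,Y_n$, where
$$
Y_t=X_t+\epsilon_t,\qquad X_t\in\mathcal X,\qquad X_t=f(X_{t-1},\dots,X_{t-E})+\eta_t\quad(t>E).\tag{1}
$$
The initial states are arbitrary. Given all earlier states and observations, the dynamical noise $\eta_t$ has mean zero and mean square at most $dq^2$. Given these and $X_t$, the observational noise $\epsilon_t$ has mean zero and mean square at most $d\sigma^2$. The unknown map $f:\mathcal X^E\to\mathbb R^d$ satisfies
$$
|f(u)-f(u')|^2\le\sum_{k=1}^E L_k^2|u_k-u_k'|^2,\qquad \sum_{k=1}^E L_k^2\le L^2 .\tag{2}
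$$
For $E=1$ this says that $f$ is $L$-Lipschitz. Larger $E$ covers the delay reconstructions given by Takens' theorem [9]. We call this class $\mathcal M(L,q,\sigma)$ and put $D=dE$. The setting of [1] is $q=0$ with Gaussian $\epsilon_t$.

The error of an estimate $\hat X$ is
$$
R(\hat X)=\frac1{nd}\sum_{t=1}^n\mathbb E|\hat X_t-X_t|^2 .
$$
An estimate is *causal* if $\hat X_t$ uses only $Y_1,\dots,Y_t$. It is a *forecast* if it uses only $Y_1,\dots,Y_{t-1}$.

We assume throughout that $L,\sigma>0$, and that $L>1$ or $q>0$. Define $P$ and $B$ as the unique positive solution of
$$
B=L^2P+q^2,\qquad P=\frac{\sigma^2B}{\sigma^2+B}.\tag{3}
$$
These are the steady filtering and forecasting errors of the Kalman filter [10] for $X_t=LX_{t-1}+\eta_t$. Put $\alpha_*=B/(\sigma^2+B)$ and $\lambda_*=1-\alpha_*$. Then $P=\alpha_*^2\sigma^2+\lambda_*^2B$, and hence
$$
(1-\lambda_*^2L^2)P=\alpha_*^2\sigma^2+\lambda_*^2q^2,\qquad (1-\lambda_*^2L^2)B=L^2\alpha_*^2\sigma^2+q^2 .\tag{4}
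$$
In particular $\lambda_*L<1$. For deterministic systems,
$$
P=\sigma^2(1-L^{-2}),\qquad B=\sigma^2(L^2-1),\qquad \alpha_*=1-L^{-2}.
$$
We shall show that $P$ and $B$ are also the optimal errors over the whole nonlinear class, with $f$ unknown.

## 2 The closed-loop detrending method

Let $\Pi$ be the nearest-point projection onto $\mathcal X$. For a mesh $h=1/N$, with $N$ a positive integer, define the random rounding $Q_hx=h\lfloor x/h+U\rfloor$ coordinatewise. Here $U$ is uniform on $[0,1)^d$. Each value is rounded once, with its own independent $U$. The rounding is unbiased, so for fixed $x,x'$,
$$
\mathbb E|Q_hx-x'|^2\le|x-x'|^2+dh^2/4 .\tag{5}
$$

Each algorithm visits the times in some order and gives time $t$ a *label* $c_t$. Times with equal labels are neighbors. Let $j_t$ be the number of times visited so far, including $t$, that have label $c_t$. Let $M_t$ be the average of $Y_s$ over those times. Let $M_t^-$ be the same average without $Y_t$, with $M_t^-=0$ if $j_t=1$. Storing one count and one sum per label gives a cost of $O(D)$ operations and one lookup per sample.

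**Forward algorithm.** Put $\hat X_t=\Pi Y_t$ for $t\le E$. For $t=E+1,\dots,n$, put
$$
c_t=(Q_h\hat X_{t-1},\dots,Q_h\hat X_{t-E}),\qquad \hat X_t=\Pi\big(\alpha Y_t+(1-\alpha)M_t\big).\tag{6}
$$
The weighted average is Tan's. In his method, each pass finds neighbors in the raw series or in the output of the previous pass. In (6), they are found in the output of the current pass.

**Tuning-free algorithm.** Take $N=\lceil n^{1/(3D+2)}\rceil$ and $Z_t=0$ for $t\le E$. For $t>E$, put
$$
c_t=(Q_hZ_{t-k},\,Q_hY_{t-k})_{k=1}^E,\qquad Z_t=\Pi M_t^- .\tag{7}
$$
The forecast $Z_t$ estimates what [1] calls the dynamical trend. It uses no knowledge of $L$, $q$ or $\sigma$. If $\sigma$ is known, we also output
$$
\tilde X_t=Y_t+\lambda_t(Z_t-Y_t).
$$
Here $\lambda_1=0$, and $\lambda_{t+1}$ is the point of $[0,1]$ nearest to $\lambda_t-n^{-1/2}\ell_t'(\lambda_t)$, where
$$
\ell_t(\lambda)=\lambda^2|Y_t-Z_t|^2+(1-2\lambda)d\sigma^2 .
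$$

**Bidirectional algorithm.** Fix a stride $m\ge2$ and a second mesh $\delta=1/\lceil1/\sigma\rceil$. Put $\hat X_t=\Pi Y_t$ for $t=1$ and for $t>n-m$. Visit the other times in decreasing order, with a separate table for each residue of $t$ modulo $m$, and put
$$
c_t=(Q_\delta\Pi Y_{t-1},\,Q_h\hat X_{t+m}),\qquad \hat X_t=\Pi M_t .\tag{8}
$$
The raw past locates $X_t$ roughly. If the map expands distances, the cleaned future then locates it precisely.

Several ingredients have precedents. The Kalman–Takens filter [11] combines neighbor forecasts with a Kalman update, and Chau, Ailliot and Monbet [12] refit a nonparametric model on reconstructed states. Both are assessed numerically. The closest theoretical work is by Sun, Venkatraman, Boots and Bagnell [13], who train a predictor on its own states by no-regret learning; (7) has their architecture. They use many independent trajectories and bound the error by a training error that depends on the learner's own states. We bound the corresponding quantity by a fraction of the error itself plus a noise term, and then solve for the error. For known dynamics, such contraction arguments are standard in data assimilation [14]. For a known tent map, Papadopoulos and Wornell [15] obtained the factor $1-L^{-2}$, used a backward pass, and observed that its gain saturates at a level depending on the noise.

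## 3 Results and Discussion

All proofs are in the Appendix. Write $G(K)=K\log(1+2n/K)$.

**Theorem 1.** *Let $\alpha\in[0,1]$ and $\lambda=1-\alpha$ satisfy $\lambda L<1$, and let $K=(N+1)^D$. For every system in $\mathcal M(L,q,\sigma)$ and every $n$, the forward algorithm satisfies*
$$
R(\hat X)\le\frac{\alpha^2\sigma^2+\lambda^2q^2+h^2/4+\sigma^2\big(E+2G(K)\big)/n}{1-\lambda^2L^2}.\tag{9}
$$
*Suppose that $\sigma\le1$ and $\nu=n\sigma^D\ge1$. Then $\alpha=\alpha_*$ and $N=\lceil(n/\sigma^2)^{1/(D+2)}\rceil$ give*
$$
R(\hat X)\le P+C\sigma^2\,\nu^{-2/(D+2)}\log(2\nu),\tag{10}
$$
*where $C$ depends only on $D$, $L$ and $q/\sigma$.*

The labels in (6) remain noisy, so the averages $M_t$ need not converge to values of $f$. The proof uses only that they forecast almost as well as $f$ would from the same labels. No deconvolution is needed.

The weight $\alpha_*$ depends on $L$ and $q$. The next result removes this dependence, and so gives a proved form of the objective tuning sought in [1].

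**Theorem 2.** *For every system in $\mathcal M(L,q,\sigma)$ and $n\ge2$,*
$$
R(Z)\le B+Cn^{-2/(3D+2)}\log n,
$$
*where $C$ depends only on $D,L,q,\sigma$. If the conditional mean square of $\epsilon_t$ equals $d\sigma^2$ and $\sup_t\mathbb E|\epsilon_t|^4<\infty$, then*
$$
R(\tilde X)\le P+Cn^{-2/(3D+2)}\log n,
$$
*where $C$ depends also on the fourth moment.*

The leading constants in these two theorems cannot be improved.

**Theorem 3.** *Let the $\epsilon_t$ be independent $N(0,\sigma^2I)$, independent of the states. Fix $d$, $E$, $L$ and $q/\sigma$, and take suprema over $\mathcal M(L,q,\sigma)$.*

*(a) As $n\to\infty$ and $\sigma\to0$, every causal estimate has $\sup R\ge(1-o(1))P$, and every forecast has $\sup R\ge(1-o(1))B$. This holds even if $f$ is known.*

*(b) If $q=0$ and $\sigma\le\sigma_0(L)$, every estimate, causal or not, has $\sup R\ge P/700$ for every $n$.*

*(c) If $q=0$ and $n\sigma^d\to0$, every estimate, causal or not, has $\sup R\ge(1-o(1))\sigma^2$.*

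For deterministic systems with $E=1$, Theorems 1 and 3 and the trivial estimate $\hat X=Y$ give, as $\sigma\to0$,
$$
\frac1{\sigma^2}\inf_{\text{causal }\hat X}\ \sup R(\hat X)\longrightarrow
\begin{cases}1,& n\sigma^d\to0,\\[2pt] 1-L^{-2},& n\sigma^d\to\infty.\end{cases}
$$
Below the threshold, no method improves on the raw data in the worst case. Above it, the forward algorithm is optimal among causal methods, and knowing the equations would not lower the worst-case error.

These results apply to the Van der Pol, Lorenz and Hindmarsh–Rose systems studied in [1]. Let a trajectory of $\dot x=V(x)$ stay in $\mathcal X$, after rescaling, and suppose that $\langle V(x)-V(y),x-y\rangle\le\ell|x-y|^2$ there, with $\ell>0$. Sample it at intervals $\Delta$. By Grönwall's inequality, the map from each sample to the next is $e^{\ell\Delta}$-Lipschitz. By Kirszbraun's theorem, it extends to $\mathcal X$ with the same constant. Therefore
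$$
\limsup_{n\to\infty}R(\hat X)\le 2\ell\Delta\,\sigma^2,\qquad \limsup_{n\to\infty}R(Z)\le(e^{2\ell\Delta}-1)\sigma^2 .
$$
Both bounds are of order $\Delta\sigma^2$ for fine sampling. In comparison, one pass with the weight $\alpha=1/2$ of [1] retains half of each noise term. With independent noise of variance $\sigma^2$ and a forecast that does not use $Y_t$, its error is at least $\sigma^2/4$ for all $n$ and $\Delta$.

For a fixed expanding map, a backward pass removes much more. Let $q=0$ and $E=1$, and let the orbit lie in a compact set $\mathcal A\subseteq\mathcal X$ with $f(\mathcal A)\subseteq\mathcal A$. The radius within which $f^m$ expands distances from $X_t$ eightfold is
$$
\rho_t=\inf\{|u-X_t|:\ u\in\mathcal A,\ |f^m(u)-f^m(X_t)|<8|u-X_t|\},
$$
with $\inf\emptyset=\infty$. Put
$$
\omega_t=4L\big(|\epsilon_{t-1}|+\sigma\sqrt d\big),\qquad \Phi=\frac1n\sum_{t=2}^{n-m}\mathbb E\big[\omega_t^2\,\mathbf 1\{\rho_t\le\omega_t\}\big].
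$$

**Theorem 4.** *Let the $\epsilon_t$ be i.i.d. and independent of the orbit, with each coordinate $\xi$ satisfying $\mathbb Ee^{s\xi}\le e^{s^2\sigma^2/2}$ for all real $s$. Let $\sigma\le1$, $n\ge3$ and $n\sigma^d\ge(\log n)^{1+d/2}$. With $N=\lceil(n/\sigma^2)^{1/(d+2)}(\log n)^{-1/2}\rceil$, the bidirectional algorithm satisfies*
$$
R(\hat X)\le C\big[\Phi+(\sigma^2/n)^{2/(d+2)}\log n\big],
$$
*where $C$ depends only on $d,L,m$.*

If $\rho_t\ge\rho>0$ for all $t$, then $\Phi\le C\sigma^2e^{-c\rho^2/\sigma^2}$. If moreover the noise is bounded and $\omega_t<\rho$, then $\Phi=0$. At a fold of the map, $\rho_t$ vanishes, and Theorem 4 gives the correct order of the resulting error.

To state this, let $\mathcal U$ consist of the possibly random orbits of $3$-Lipschitz maps of $[0,1]$ that expand distances by at least $3/2$ on each side of an unknown point $x_*$, and that satisfy
$$
\frac1n\sum_{t=1}^n\Pr(|X_t-x_*|\le r)\le13r\qquad\text{for all }r\ge\sigma.\tag{11}
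$$
Condition (11) is a bounded-density condition at the fold. The numerical constants are fixed only for definiteness.

**Theorem 5.** *Let the noise be Gaussian as in Theorem 3, with $\sigma\le1$, $n\ge3$ and $n\sigma\ge(\log n)^{3/2}$. There are absolute constants $c,C>0$ such that*
$$
c\big[\sigma^3+(\sigma^2/n)^{2/3}\big]\le\inf_{\hat X}\sup_{\mathcal U}R(\hat X)\le C\big[\sigma^3+(\sigma^2/n)^{2/3}\log n\big].
$$
*The infimum is over all estimates. The bidirectional algorithm with $m=6$ attains the upper bound.*

For this class, the kind of error that [3, 4] show to be unavoidable in Gaussian noise thus has exact order $\sigma^3$. That order is attained in linear time without knowing the map or its fold.

The optimality statements are worst-case statements, and a particular system may admit an error well below $P$. The exact constant for offline estimates over $\mathcal M(L,0,\sigma)$ remains open. Theorem 4 is informative only for expanding dynamics. We make no numerical comparison on records as short as those in [1].

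## Appendix

### The averaging lemma

**Lemma.** *Consider at most $n$ times, in the order in which they are entered into one table. Suppose that $X_t$, $c_t$ and all previously entered labels and observations are measurable with respect to a $\sigma$-field $\mathcal G_t$. Suppose that $\mathbb E[\epsilon_t\mid\mathcal G_t]=0$ and $v_t=\mathbb E[|\epsilon_t|^2\mid\mathcal G_t]\le d\sigma^2$. Let the expected number of distinct labels be at most $K$. For any bounded nonrandom function $a$ of the label, put $A=\sum_t\mathbb E|a(c_t)-X_t|^2$. Put $w_t=1-1/j_t$. Then, for $\alpha\in[0,1]$ and $\lambda=1-\alpha$,*
$$
\mathbb E\sum_t1/j_t\le G(K),\tag{S1}
$$
$$
\sum_t\mathbb E\,w_t|M_t^--X_t|^2\le A+d\sigma^2G(K),\tag{S2}
$$
$$
\sum_t\mathbb E|\alpha Y_t+\lambda M_t-X_t|^2\le\lambda^2A+nd\alpha^2\sigma^2+2d\sigma^2G(K).\tag{S3}
$$

*Proof.* A label used $J$ times contributes $\sum_{j\le J}1/j\le\log(1+2J)$. By concavity, $k$ labels contribute at most $G(k)$. Since $G$ is increasing and concave, (S1) follows.

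Let $\bar Y_c$ be the final average for label $c$. Welford's identity for running sums of squares [16] gives
$$
\sum_{t:\,c_t=c}w_t|Y_t-M_t^-|^2=\sum_{t:\,c_t=c}|Y_t-\bar Y_c|^2\le\sum_{t:\,c_t=c}|Y_t-a(c)|^2 .
$$
This holds for every realization, however the labels were produced. Sum over $c$ and take expectations, conditioning the $t$-th term of each outer sum on $\mathcal G_t$. We obtain
$$
\sum_t\mathbb E\,w_t\big(|M_t^--X_t|^2+v_t\big)\le A+\sum_t\mathbb Ev_t .
$$
Since $1-w_t=1/j_t$, this and (S1) give (S2).

Finally, $M_t-Y_t=w_t(M_t^--Y_t)$, so
$$
\alpha Y_t+\lambda M_t-X_t=\lambda w_t(M_t^--X_t)+(\alpha+\lambda/j_t)\epsilon_t .
$$
The two terms on the right are orthogonal in $L^2$. Use $w_t^2\le w_t$ and (S2) for the first. For the second, use $(\alpha+\lambda/j_t)^2\le\alpha^2+(2\alpha\lambda+\lambda^2)/j_t$. The total coefficient of $d\sigma^2G(K)$ is $2\lambda^2+2\alpha\lambda=2\lambda\le2$. ∎

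### The forward algorithm

*Proof of Theorem 1.* Let $\mathcal G_t$ be generated by $X_1,\dots,X_t$, by $Y_1,\dots,Y_{t-1}$, and by all rounding variables. Apply the lemma to the times $t>E$ with $a=f$. Put $S=\sum_{t=1}^n\mathbb E|\hat X_t-X_t|^2$, which is finite.

The noise $\eta_t$ is orthogonal to $f(c_t)-f(X_{t-1},\dots,X_{t-E})$. The variable used to round $\hat X_s$ is independent of $(\hat X_s,X_s)$. Hence (2) and (5) give
$$
A\le L^2(S+ndh^2/4)+ndq^2 .
$$
Projection onto $\mathcal X$ cannot increase the distance to $X_t$. By (S3),
$$
S\le Ed\sigma^2+\lambda^2L^2(S+ndh^2/4)+nd(\lambda^2q^2+\alpha^2\sigma^2)+2d\sigma^2G(K).
$$
Solving for $S$ gives (9).

For $\alpha=\alpha_*$, the first two terms of (9) contribute $P$, by (4). The stated $N$ gives $h^2\le\sigma^2\nu^{-2/(D+2)}$ and $K/n\le3^D\nu^{-2/(D+2)}$. Also $1/n\le\nu^{-2/(D+2)}$. Since $G$ is increasing, (10) follows. ∎

### The tuning-free algorithm

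*Proof of Theorem 2.* Use the same $\mathcal G_t$. For a label $c=(z_k,y_k)_{k=1}^E$, take
$$
a(c)=f\big(\Pi(\lambda_*z_1+\alpha_*y_1),\dots,\Pi(\lambda_*z_E+\alpha_*y_E)\big).
$$
This function appears only in the proof. The roundings are unbiased and $\epsilon_s$ is orthogonal to $Z_s-X_s$, so
$$
\mathbb E|\lambda_*Q_hZ_s+\alpha_*Q_hY_s-X_s|^2\le\lambda_*^2\,\mathbb E|Z_s-X_s|^2+d\alpha_*^2\sigma^2+dh^2/4 .
$$
Since $Z_t,X_t\in\mathcal X$, we also have $|Z_t-X_t|^2\le w_t|M_t^--X_t|^2+d/j_t$ for $t>E$. Thus (2), (S1) and (S2) give
$$
R(Z)\le L^2\big(\lambda_*^2R(Z)+\alpha_*^2\sigma^2+h^2/4\big)+q^2+\frac{E+(1+\sigma^2)G(K)}n .\tag{S4}
$$

It remains to count labels. The times $t$ with $|\epsilon_{t-k}|\le N$ for $k=1,\dots,E$ produce at most $(8N^3)^D$ labels. By Chebyshev's inequality, the expected number of other times is at most $nD\sigma^2/N^2$. We may therefore take $K\le Cn^{1-2/(3D+2)}$. Solving (S4) and using (4) proves the first claim.

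For the second claim, let $\lambda\in[0,1]$ be $\mathcal G_t$-measurable. Then
$$
\mathbb E\,\ell_t(\lambda)=\mathbb E\big[\lambda^2|Z_t-X_t|^2+(1-\lambda)^2d\sigma^2\big]=\mathbb E|Y_t+\lambda(Z_t-Y_t)-X_t|^2 .
$$
We now use the standard argument for online gradient descent [17]. With $g_t=\ell_t'(\lambda_t)$,
$$
(\lambda_{t+1}-\lambda_*)^2\le(\lambda_t-\lambda_*)^2-2n^{-1/2}g_t(\lambda_t-\lambda_*)+g_t^2/n .
$$
Summing and using the convexity of $\ell_t$ gives
$$
\sum_t\big(\ell_t(\lambda_t)-\ell_t(\lambda_*)\big)\le\frac{\sqrt n}2+\frac1{2\sqrt n}\sum_tg_t^2 .
$$
The fourth-moment assumption bounds $\mathbb Eg_t^2$. Hence $R(\tilde X)\le\lambda_*^2R(Z)+\alpha_*^2\sigma^2+Cn^{-1/2}$. The claim follows from $P=\lambda_*^2B+\alpha_*^2\sigma^2$. ∎

### The zigzag map

*Proof of Theorem 3(a).* We balance entropy production against the information in the observations, as in data-rate theorems for linear control [18]. The entropy inequalities used are in [19]. It suffices to treat $E=d=1$, since we may use independent copies in the $d$ coordinates.

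Choose a transcendental number $L'\in(0,L)$, and put
$$
f(x)=\tfrac14+\operatorname{dist}(L'x+\tfrac14,\mathbb Z).
$$
Let $X_1$ be uniform on $[0,1]$. Let $\eta_t=q\xi_t$, where the $\xi_t$ are independent standard normal variables conditioned on a large fixed symmetric interval. For small $\sigma$, the states stay in $[0,1]$. Write $\mathsf h$ for differential entropy and put $q'^2=q^2e^{2\mathsf h(\xi_t)}/(2\pi e)$. Both $L'/L$ and the factor $e^{2\mathsf h(\xi_t)}/(2\pi e)$ can be made arbitrarily close to $1$.

*The folds lose little entropy.* The turning points of $f$ have the form $(2j-1)/(4L')$. Their forward images are polynomials in $L'$ with rational coefficients. By transcendence, no such image is a turning point. So for each $k$ there is $r>0$ with the following property: if all $|\eta_t|\le r$, a state within $r$ of a turning point is followed by $k$ states that are not.

Let $J_t$ be the interval of monotonicity containing $X_t$. For small $\sigma$, guessing $J_t$ from $\Pi Y_t$ has average error probability at most $1/k+1/n+\sigma^2/r^2$. Let $\gamma_t$ be the conditional Shannon entropy of $J_t$ given $Y_t$. Since $k$ is arbitrary, Fano's inequality gives $n^{-1}\sum_t\gamma_t\to0$.

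*The entropy balance.* Let $H_t$ and $P_t$ be the conditional differential entropy and the least mean squared error of $X_t$ given $Y_{1:t}$. Let $H_t^-$ and $B_t$ be the same quantities given $Y_{1:t-1}$. The entropies are finite, because $X_t$ has a bounded density and the observations carry finite information. Conditioning on $J_t$ gives
$$
\mathsf h(f(X_t)\mid Y_{1:t})\ge\mathsf h(X_t\mid J_t,Y_{1:t})+\log L'\ge H_t-\gamma_t+\log L' .
$$
The conditional entropy power inequality then gives $e^{2H_{t+1}^-}\ge L'^2e^{2H_t-2\gamma_t}+2\pi e\,q'^2$. Since $e^{2H_t}\le2\pi eP_t$,
$$
2(H_{t+1}^--H_t)\ge\log(L'^2+q'^2/P_t)-2\gamma_t .
$$
Applying $f$ to the posterior mean shows that $B_{t+1}\le L^2P_t+q^2$. The Gaussian channel bound on $I(X_{t+1};Y_{t+1}\mid Y_{1:t})$ therefore gives
$$
2(H_{t+1}^--H_{t+1})\le\log\big(1+(L^2P_t+q^2)/\sigma^2\big).
$$
Subtracting, we get $\varphi(P_t)\ge-2(H_{t+1}-H_t)-2\gamma_t$, where
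$$
\varphi(p)=\log\big(1+(L^2p+q^2)/\sigma^2\big)-\log(L'^2+q'^2/p).
$$

Now $H_n\le\mathsf h(\epsilon_1)$ and $H_1=\mathsf h(\epsilon_1)-\mathsf h(Y_1)$. Thus $H_n-H_1\le\mathsf h(Y_1)$, which is bounded above for $\sigma\le1$. The function $\varphi$ is concave and strictly increasing, and it depends on $(p,\sigma)$ only through $p/\sigma^2$. By Jensen's inequality, the average $\bar P$ of $P_1,\dots,P_{n-1}$ satisfies $\varphi(\bar P)\ge-o(1)$.

If $L'=L$ and $q'=q$, then (3) gives $\varphi(P)=0$. For any $\varepsilon\in(0,1)$, we can therefore choose $L'$ and the truncation so that $\varphi((1-\varepsilon)P)$ is a negative constant. Then $\bar P>(1-\varepsilon)P$ eventually, which proves the claim for causal estimates.

Combining the best forecast linearly with $Y_t$ shows that $P_t\le\sigma^2B_t/(\sigma^2+B_t)$. The right side is increasing and concave in $B_t$. Jensen's inequality and (3) now give the claim for forecasts. ∎

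### The slowed tent map

We use three elementary facts.

(i) Suppose that two equally likely series are at Euclidean distance at most $\sigma$ and differ by $2b$ in some entry. In Gaussian noise, any test between them errs with probability at least $\Pr(N(0,1)>1/2)>0.3$. So any estimate of that entry has mean squared error at least $0.3b^2$.

(ii) Let $u_0$ be uniform on $[-1,1]$, and let $u_{i+1}=2|u_i|-1$. Every $u_i$ is uniform, and $u_i=\zeta_i(1+u_{i+1})/2$, where the signs $\zeta_0,\dots,\zeta_i$ are fair and independent of each other and of $u_{i+1}$. Reversing $\zeta_i$ alone changes $u_{i-k}$ by $2^{1-k}|u_i|$ for $0\le k\le i$, and changes no later term. The total squared change is at most $16u_i^2/3$.

(iii) A sequence in $\mathcal X$ with $|X_{s+1}-X_{t+1}|\le L|X_s-X_t|$ for all $s,t$ is an orbit of an $L$-Lipschitz map of $\mathcal X$. This follows from Kirszbraun's extension theorem and composition with $\Pi$.

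Let $\tau$ be the least power of two, possibly $1$, with $\Lambda=2^{1/\tau}<L$. Minimality and $1-L^{-2}\le\min(1,2\log L)$ give $1/\tau\ge(1-L^{-2})/(4\log2)$. Choose $0<\theta\le1/4$ with $1/(1-2\theta)<\Lambda$. For $0\le j<\tau$ with binary digits $b_0,b_1,\dots$, put
$$
z_j=\tfrac14+\sum_lb_l\theta^{l+1}.
$$
If $l$ is the lowest digit at which $j$ and $j'$ differ, then $|z_j-z_{j'}|/\theta^{l+1}$ lies within $\theta/(1-\theta)$ of $1$. Adding $1$ to both indices modulo $\tau$ preserves $l$. It therefore multiplies $|z_j-z_{j'}|$ by at most $1/(1-2\theta)$.

In each coordinate, with independent copies of $(u_i)$, define
$$
X_{1+i\tau+j}=z_j+\kappa\Lambda^ju_i,\qquad 0\le j<\tau .\tag{S5}
$$
For two times with the same $j$, one step multiplies their distance in each coordinate by at most $\Lambda$, because $\Lambda^\tau=2$. For two times with different $j$, the same holds if $\kappa\le\kappa_0(L)$. We take $\kappa_0$ so small that the series also lies in $[1/8,7/8]^d$, and that states with different $j$ are a fixed positive distance apart. By (iii), (S5) is an orbit of a $\Lambda$-Lipschitz map.

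*Proof of Theorem 3(b).* Take $\kappa=\sigma/(5\sqrt\tau)$, which is at most $\kappa_0$ for small $\sigma$. By (ii), reversing one sign in one coordinate moves the series by squared distance at most $64\tau\kappa^2/3\le\sigma^2$. Condition on everything except $\zeta_i$ in that coordinate, and apply (i) at time $1+i\tau+j$. Every entry has error at least
$$
0.3\,\kappa^2\,\mathbb Eu_i^2=\frac{\sigma^2}{250\tau}\ge\frac{\sigma^2(1-L^{-2})}{700}.\qquad∎
$$

*Proof of Theorem 3(c).* Take $\kappa=\kappa_0$. The $k$-th iterate of the tent map has $2^k$ branches of slope $\pm2^k$. Hence $\Pr(|u_{i+k}-u_i|\le r)\le2r$ for $k\ge1$. For small $r$ and $s\ne t$, it follows that
$$
\Pr(|X_s-X_t|\le r)\le(2r/\kappa_0)^d .
$$

Fix $W>0$, and choose $C_0>2$ with $(\Lambda C_0+2)/(C_0-2)\le L$. Put $r=C_0W\sigma\sqrt d$. Call a time $t$ *isolated* if $|X_s-X_t|>r$ for all other $s\le n$. Call it *free* if both $t$ and its predecessor, if any, are isolated. The expected fraction of times that are not free is at most $2n(2r/\kappa_0)^d$, which tends to zero.

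Perturb every coordinate at every free time independently, with density proportional to $\cos^2(\pi x/(2W\sigma))$ on $[-W\sigma,W\sigma]$. For small $\sigma$, the series stays in $\mathcal X$. If $s\ne t$ and any of $X_s,X_t,X_{s+1},X_{t+1}$ has moved, then $s$ or $t$ is isolated. The choice of $C_0$ then shows that the perturbed series satisfies (iii).

Reveal the unperturbed series to the estimator. The perturbation density has Fisher information $\pi^2/(W\sigma)^2$. The van Trees inequality [20] bounds the error at each perturbed entry below by $\sigma^2/(1+\pi^2/W^2)$. Since $W$ is arbitrary, the claim follows. ∎

### The bidirectional algorithm

*Proof of Theorem 4.* Replacing $f$ by $\Pi f$ changes nothing on $\mathcal A$, so assume that $f(\mathcal X)\subseteq\mathcal X$. The assumptions give $h\le\sigma$ and $\delta\le\sigma$.

Fix a residue class modulo $m$. Let $\mathcal G_t$ be generated by the orbit, the rounding variables, all observations outside the class, and the observations in the class at times after $t$. Since $m\ge2$, the time $t-1$ lies outside the class. Because the classes use separate tables, $c_t$ is $\mathcal G_t$-measurable. The noise $\epsilon_t$ is independent of $\mathcal G_t$, so the lemma applies.

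*The comparison function.* For a label $(y,z)$, let $a(y,z)$ minimize
$$
\tfrac14|f^m(u)-z|+|u-f(y)|\qquad\text{over }u\in\mathcal A .
$$
At time $t$, write $a=a(c_t)$, $e=|z-X_{t+m}|$, $b=|f(y)-X_t|$ and $r=|a-X_t|$. Then $b\le\omega_t/4$. Comparing $a$ with $u=X_t$ gives
$$
\tfrac14|f^m(a)-z|+|a-f(y)|\le e/4+b .
$$
Since $|a-f(y)|\ge|r-b|$, it follows that
$$
r\le e/4+2b,\qquad |f^m(a)-X_{t+m}|\le2e+4r .
$$
Suppose that $r>e/2$. The first inequality gives $r<4b\le\omega_t$. The second gives $|f^m(a)-f^m(X_t)|<8r$, so $\rho_t\le r$. In every case, therefore,
$$
r^2\le e^2/4+\omega_t^2\mathbf 1\{\rho_t\le\omega_t\}.\tag{S6}
$$

*The number of labels.* With probability at least $1-1/n$, all $|\epsilon_t|$ are at most $\beta=C\sigma\sqrt{\log n}$. Work on this event. If $s$ and $t$ have the same label, then $|X_{s-1}-X_{t-1}|\le C\beta$, and so $|Y_s-X_t|\le C\beta$. Hence $|\hat X_t-X_t|\le C\beta$ for all $t$. Every label $(y,z)$ that occurs thus satisfies $|z-f^{m+1}(y)|\le C\beta$.

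There are at most $(3/\sigma)^d$ values of $y$, and at most $(C\beta/h)^d$ values of $z$ for each. The exceptional event adds at most $1$ to the expected count. We may therefore take $K=C(\log n)^{d/2}h^{-d}$.

*Conclusion.* Put $S=ndR(\hat X)$. Apply (S3) with $\alpha=0$ to each class, and use (S6) and (5). This gives
$$
S\le(m+1)d\sigma^2+\tfrac14(S+ndh^2/4)+n\Phi+2md\sigma^2K\log(1+2n).
$$
Hence $R(\hat X)\le C[\Phi+h^2+\sigma^2(\log n)^{1+d/2}/(nh^d)]$. Substituting $h=1/N$ completes the proof. ∎

### The unimodal maps

*Proof of Theorem 5.* Suppose that $|u-X_t|<3^{-5}\min_{0\le j\le5}|X_{t+j}-x_*|$. Then $f^j(u)$ and $X_{t+j}$ lie on the same side of $x_*$ for $j=0,\dots,5$. Their distance grows in six steps by at least $(3/2)^6>8$. So $\rho_t\ge3^{-5}\min_j|X_{t+j}-x_*|$, and (11) gives
$$
\frac1n\sum_{t=2}^{n-6}\Pr(\rho_t\le r)\le Cr\qquad(r\ge\sigma).
$$
The $\omega_t$ are identically distributed, at least $\sigma$, and independent of the orbit. Thus $\Phi\le C\,\mathbb E\omega_t^3\le C'\sigma^3$. Theorem 4 gives the upper bound.

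For the first term of the lower bound, take $X_{i+1}=(1-u_i)/2$ with $u_i$ as in (ii). This is an orbit of $g(x)=1-|2x-1|$ with uniform marginals, so it lies in $\mathcal U$. When $|u_i|\le\sigma/2$, reversing $\zeta_i$ moves the series by less than $\sigma$. It changes $X_{i+1}$ by $|u_i|$. By (i), the error at every time is at least
$$
0.3\,\mathbb E\big[\tfrac14u_i^2\,\mathbf 1\{|u_i|\le\sigma/2\}\big]=\sigma^3/320 .
$$

For the second term, let $p$ be the least power of $3$ with $p^3\ge n/\sigma^2$. Since $n\sigma\ge1$, we have $1/\sigma\le p\le3n$. Consider the $p/3$ points $2i/p$ with $0<i<p/2$ and $3\nmid i$. The map $g$ acts on them by $i\mapsto\pm2i\pmod p$. They form a single cycle, because $2$ is a primitive root modulo every power of $3$.

Move each point of the cycle by $\pm1/(40p)$, with independent fair signs. Let $f$ send each moved point to its moved successor, agree with $g$ at $0$, $1/2$ and $1$, and be linear in between. The unmoved nodes are at least $1/(2p)$ apart. The slopes of $f$ therefore keep their signs and have absolute values in $[19/11,7/3]$.

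The periodic orbit visits each point at most $6n/p$ times. For $r\ge\sigma\ge1/p$, at most $rp+41/40\le2.1rp$ of its points lie within $r$ of $1/2$. So (11) holds and the orbit lies in $\mathcal U$.

Reversing one sign moves the series by squared distance at most $(6n/p)(20p)^{-2}\le\sigma^2$. Condition on the other signs and apply (i). The error at every time is at least $0.3(40p)^{-2}\ge c(\sigma^2/n)^{2/3}$. The larger of the two lower bounds is at least half their sum. ∎
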